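# Odd Majorities Are Extremal for the First-Level Fourier Coefficients of Bounded Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem of how strongly one bounded decision can be correlated with each of its independent input bits is studied. A majority of $k$ bits, $k$ odd, has the same correlation $b_k$ with each of them. Let $P$ be the piecewise linear function with $P(b_k)=1/k$. Ky and Dang conjectured that the correlations $a_i$ of every decision satisfy $\sum_i P(a_i)\le 1$, with equality only for odd majorities. This conjecture is proved in every dimension. It follows that odd majorities give the sharp bound for every nondecreasing convex additive functional of the first Fourier level, and that the mean absolute value of a Rademacher sum obeys a sharp bound. The proof combines a Russo-type inequality, which keeps track of the position of the pivotal edges, with a local comparison to majority.

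## I. Introduction

Consider $n$ sensors, each holding an independent fair bit, and a fusion center that announces a single decision. Every sensor would like this decision to agree with its own bit. The center may copy one sensor and ignore the others, or it may take a majority vote among three, five or more of them. The question is whether any other rule offers a better compromise.

The correlations between the decision and the bits are its first-level Fourier coefficients. Chow [1] showed that, together with the mean, they determine a threshold function. Their sum of squares is at most one, and Friedgut, Kalai and Naor [2] described the functions that approach this value. When all coefficients are small, Khot *et al.* [3] showed that the sum of squares is asymptotically at most $2/\pi$, and Matulef *et al.* [4] related near equality to threshold functions. The dual problem, on the mean absolute value of a Rademacher sum, was studied in [5].

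Recently, Ky and Dang [6, Conjecture 1] proposed a single inequality that is tight for all odd majorities at once. They proved a weaker version, in which the polygon $P$ is replaced by a smooth curve through the same knots. They established the conjecture itself for $n\le 24$ (with computer assistance), when the largest coefficient is sufficiently small, and when it is at least $1/2$. The remaining cases were left open.

In this paper, we prove the conjecture, including its equality cases. We take the case of a coefficient at least $1/2$ from [6], and treat all other cases by one argument. The main difficulty is that the smooth inequality misses the conjecture between consecutive knots, so that the deficit has to be recovered from the arithmetic of the weights. The results are stated in Section II, and Section III derives three consequences. Sections IV and V contain the proofs. Section VI gives an example and a discussion.

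### Notations

Throughout, $x$ is uniform on $\{-1,1\}^n$ and logarithms are natural. We write $[t]_+=\max(t,0)$ and $\operatorname{sgn}0=0$. For a function $F$ of $x$, we set $\partial_jF=\frac12(F|_{x_j=1}-F|_{x_j=-1})$.

## II. Problem Definition and Main Results

### A. Problem Definition

**Definition 1.** The *coefficients* of $g:\{-1,1\}^n\to[-1,1]$ are $a_i=|\mathbb E[x_ig]|$. An *odd majority* is the sign of a sum of an odd number of distinct signed coordinates.

For odd $k$ and real $\xi>0$, define
$$b_k=2^{1-k}\binom{k-1}{(k-1)/2},\qquad \frac1{m(\xi)}=\int_0^1(1-\beta^2)^{(\xi-1)/2}\,d\beta,\qquad w_k=\frac1{m(k)}=\frac1{kb_k}.$$
Each active coordinate of a majority of $k$ bits has coefficient $b_k$. We have $b_1=w_1=1$ and
$$b_{k+2}=\frac{k}{k+1}\,b_k,\qquad w_{k+2}=\frac{k+1}{k+2}\,w_k. \tag{1}$$

**Definition 2.** The function $P:[0,1]\to[0,1]$ satisfies $P(0)=0$ and $P(b_k)=1/k$ for odd $k$, and is linear between consecutive knots.

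By (1), the slope of $P$ on $[b_k,b_{k-2}]$ is $2w_k$. Hence $P$ is convex, and for every odd $k\ge3$,
$$P(a)\ge 2w_ka-1/k,\quad\text{with equality iff } b_k\le a\le b_{k-2}. \tag{2}$$

### B. Main Results

Our first theorem is Conjecture 1 of [6]. It is proved in Section V.

**Theorem 1 (Odd Majorities).** *For every $n$ and every $g:\{-1,1\}^n\to[-1,1]$,*
$$\sum_{i=1}^nP(a_i)\le1,$$
*with equality if and only if $g$ is an odd majority.*

We use the following known case.

**Proposition 1** ([6, Section 2.1 and Supplement III.10.1]). *Theorem 1, including its equality statement, holds when $\max_ia_i\ge1/2$.*

Our second theorem is the main tool. It is proved in Section IV. Let
$$\phi(v)=0.0689\,\big(1-e^{-6.125\,v}\big).$$

**Theorem 2 (Path Inequality).** *Let $f:\{-1,1\}^n\to\{-1,1\}$ be monotone and odd, with positive coefficients $a_i$. Let $u_i>0$ sum to one, and put $\xi_i=1/u_i$. There are numbers $\tau_i\ge0$ such that*
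$$\sum_i\frac{a_i}{m(\xi_i)}\left(1+\tau_i\,\frac{m'(\xi_i)}{m(\xi_i)}\right)\le1, \tag{3}$$
*and which satisfy the following bounds.*

*(a) For every $j\ne i$, $\ \tau_i\ge(1-a_j/a_i)\,u_j/u_i$.*

*(b) If $i\notin D$ and $a_j/a_i\le\min\{0.5778,\ 1.011\sqrt{u_j/u_i}\}$ for all $j\in D$, then $\tau_i\ge\phi\big(\sum_{j\in D}u_j/u_i\big)$.*

With the terms $\tau_i$ dropped, (3) yields the smooth inequality of [6]. The new content lies in (a) and (b).

### C. Proof Scheme Based on Two Regimes

A maximizer of $\sum_iP(a_i)$ is a weighted majority whose weights belong to $\{w_k\}$. If these weights are spread out, or if the small ones have a substantial total variance, the terms $\tau_i$ pay for the gap between the smooth curve and the polygon. Otherwise the weights are close to those of an ordinary majority, and a fourth-moment estimate applies. The constants in Section V show that the two regimes overlap.

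## III. Special Cases of Interest

Propositions 2 and 3 were derived in [6] conditionally on Theorem 1. They now hold unconditionally.

### A. Convex Functionals

**Proposition 2.** *If $\Psi$ is convex and nondecreasing on $[0,1]$ with $\Psi(0)=0$, then*
$$\sup_{n,g}\sum_i\Psi(a_i)=\sup_{k\text{ odd}}k\,\Psi(b_k).$$

*Proof.* Let $K$ be the right side. Then $\Psi\le KP$ at the knots, and hence everywhere by convexity. Theorem 1 gives the upper bound, and odd majorities give the lower bound. ∎

### B. Level-One Weight

**Proposition 3.** *If $\max_ia_i\le t$ with $0<t\le1$, then*
$$\sum_ia_i^2\le\big(1-P(|\mathbb Eg|)\big)\,\frac{t^2}{P(t)}.$$

*Proof.* Apply Theorem 1 to $x_0\,g(x_0x)$, whose coefficients are $|\mathbb Eg|,a_1,\dots,a_n$. Then use that $P(a)/a^2$ is nonincreasing, which follows from (2). ∎

### C. Rademacher Sums

**Proposition 4.** *For all odd $k_1,\dots,k_n\ge3$,*
$$\mathbb E\Big|\sum_iw_{k_i}x_i\Big|\le\frac12+\frac12\sum_i\frac1{k_i}.$$
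*Equality holds iff $n$ is odd and every $k_i$ belongs to $\{n,n+2\}$.*

*Proof.* Apply (2) and Theorem 1 to the sign of the sum. Equality forces this sign to be a majority of all $n$ bits, with $b_{k_i}\le b_n\le b_{k_i-2}$. Conversely, for such $k_i$, correlating the sum with that majority gives equality. ∎

**Remark 1.** Equality thus holds for every mixture of two adjacent weights with the right number of terms. This is why the proof needs a separate local regime.

## IV. Proof of Theorem 2 (Path Inequality)

We integrate the Margulis–Russo formula [7], [8] along a path of product measures, as in Owen's formula for the Shapley value [9].

*Path.* Let $A_i=\{\partial_if=1\}$ be the event that coordinate $i$ is pivotal. It has probability $a_i$, and it is invariant under $x\mapsto-x$.

For $z\in(0,1]$, give coordinate $j$ the mean $\beta_j=\sqrt{1-z^{u_j}}=\tanh\theta_j$. As $z$ decreases from $1$ to $0$, the mean of $f$ increases from $0$ to $1$. Its derivative in $\beta_i$ is
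$$\mathbb E\Big[1_{A_i}\prod_{j\ne i}(1+\beta_jx_j)\Big]=(1-\beta_i^2)^{(\xi_i-1)/2}\,\mathbb E[1_{A_i}\cosh\Theta_i],\qquad\Theta_i=\sum_{j\ne i}\theta_jx_j.$$
Parametrizing the $i$-th term by $\beta=\beta_i$, we obtain
$$\sum_i\int_0^1(1-\beta^2)^{(\xi_i-1)/2}\,\mathbb E[1_{A_i}\cosh\Theta_i]\,d\beta=1. \tag{4}$$
Put $L=-\log(1-\beta^2)$, and define
$$\tau_i=\inf_{0<\beta<1}\frac{\mathbb E[1_{A_i}\Theta_i^2]}{a_iL}.$$
Inequality (3) follows from (4), from $\cosh\Theta\ge1+\Theta^2/2$, and from
$$\int_0^1(1-\beta^2)^{(\xi-1)/2}\,\frac L2\,d\beta=\frac{m'(\xi)}{m(\xi)^2}.$$

*One Other Coordinate.* Fix $i$ and $\beta$. Since $\log\cosh\theta_j=Lu_j/(2u_i)$, we have $\theta_j^2\ge Lu_j/u_i$. By monotonicity,
$$\mathbb E|\partial_j1_{A_i}|=\mathbb E|\partial_i\partial_jf|\le\mathbb E\,\partial_jf=a_j. \tag{5}$$
Hence the part of $A_i$ that is invariant under flipping $x_j$ has probability at least $a_i-a_j$. Averaging over $x_j$ on this part gives
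$$\mathbb E[1_{A_i}\Theta_i^2]\ge(a_i-a_j)\,\theta_j^2, \tag{6}$$
which proves (a).

*Many Other Coordinates.* Let $c=0.5778$ and $\lambda=3.5/\sqrt L$. The hypothesis of (b) gives $a_j\le c\,a_i\min\{1,\lambda\theta_j/2\}$ for $j\in D$. We claim that
$$\mathbb E[1_{A_i}\Theta_i^2]\ge\frac{2(1-c)\,a_i}{\lambda^2}\Big(1-e^{-\lambda^2\sum_{j\in D}\theta_j^2/2}\Big). \tag{7}$$
If $\lambda\theta_j>\pi/2$ for some $j\in D$, this follows from (6), because $\pi^2/4>2$.

Otherwise, label the elements of $D$ as $1,\dots,d$, and set
$$\chi_r=\mathbb E\Big[1_{A_i}\exp\Big(\mathrm i\lambda\big(\Theta_i-\textstyle\sum_{j\le r}\theta_jx_j\big)\Big)\Big].$$
Expanding $e^{\mathrm i\lambda\theta_rx_r}$ and using (5), we get
$$|\chi_{r-1}|\le\cos(\lambda\theta_r)\,|\chi_r|+\sin(\lambda\theta_r)\,a_r.$$
Since $a_r\le c\,a_i\tan(\lambda\theta_r/2)$, this implies
$$|\chi_{r-1}|-c\,a_i\le\cos(\lambda\theta_r)\big(|\chi_r|-c\,a_i\big).$$
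We iterate, starting from $|\chi_d|\le a_i$, and use $\cos t\le e^{-t^2/2}$ on $[0,\pi/2]$. Then (7) follows from $\Theta^2\ge2(1-\cos\lambda\Theta)/\lambda^2$.

*End of Proof.* We have $2(1-c)/3.5^2>0.0689$ and $\lambda^2\theta_j^2/2\ge6.125\,u_j/u_i$. Thus (7) gives (b). ∎

## V. Proof of Theorem 1 (Odd Majorities)

Odd majorities give $\sum_iP(a_i)=1$. Fix $n$, and let $g$ be any maximizer of this sum. It suffices to show that $g$ is an odd majority. By Proposition 1, we may assume that all its coefficients are less than $1/2$.

*Estimates on $m$.* The integral formula for the digamma function gives
$$\frac{m'(\xi)}{m(\xi)}=\int_0^\infty\frac{e^{-(\xi+1/2)t}}{2\cosh(t/2)}\,dt.$$
Since $1-t^2/8\le1/\cosh(t/2)\le1$,
$$\frac1{2\xi+1}-\frac1{(2\xi+1)^3}\le\frac{m'(\xi)}{m(\xi)}\le\frac1{2\xi+1}. \tag{8}$$
The left side is at least $1/(2\xi)-1/(4\xi^2)$, and it is at least $1/(2\xi+7/6)$ when $\xi\ge3$. So $m$ increases, and $m(\xi)^2/\xi$ decreases; its limit is $2/\pi$ by Stirling's formula. Integrating (8), for $\xi\ge1$ and $0<T\le1$,
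$$\frac2\pi\Big(\xi+\frac12\Big)\le m(\xi)^2\le\frac2\pi\,\frac{\xi^2}{\xi-1/2},\qquad m(T\xi)\le\sqrt T\,e^{(1/T-1)/(4\xi)}\,m(\xi). \tag{9}$$

*Reduction to a Weighted Majority.* Average $g$ over the coordinates with coefficient zero, and change signs so that the remaining correlations are positive. Give each remaining coordinate an odd *type* $k_i\ge5$ such that $b_{k_i}\le a_i\le b_{k_i-2}$. Put
$$S=\sum_iw_{k_i}x_i,\qquad M=\mathbb E|S|,\qquad T=\sum_i\frac1{k_i},\qquad k=\min_ik_i.$$
The maximum equals $2\mathbb E[gS]-T$. By (2), every function that agrees with $\operatorname{sgn}S$ on $\{S\ne0\}$ has value at least $2M-T$. Therefore $g$ is such a function, and each such function is a maximizer with equality in (2) at every coordinate.

From now on, $a_i$ denotes the coefficients of the monotone odd function $f=\operatorname{sgn}(S+\varepsilon x_1)$, for a small $\varepsilon>0$. Thus
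$$b_{k_i}\le a_i\le b_{k_i-2},\qquad 2M-T\ge1,\qquad\sum_i\frac1{k_i-2}\ge\sum_iP(a_i)\ge1. \tag{10}$$
The last inequality gives $T\ge1-2/k\ge3/5$, and so $M\ge4/5$.

Apply Theorem 2 with $\xi_i=Tk_i$. If $T>1$, then (3) gives $M\le\sqrt T<(1+T)/2$, contrary to (10). Hence $T\le1$, and (3) gives $M\le1$. The numbers $p_i=w_{k_i}a_i/M$ sum to one and satisfy
$$\frac1{k_i}\le p_i\le\frac54\cdot\frac{k_i-1}{k_i(k_i-2)}. \tag{11}$$

*Balance Inequality.* Put
$$\eta=\frac{1-T}{1+T}\in\Big[0,\frac14\Big],\qquad y=\frac1T-1=\frac{2\eta}{1-\eta},\qquad C=\Big(2T+\frac7{30}\Big)e^{y/20}.$$
Since $Tk_i\ge3$, relations (3) and (8)–(10) give
$$\sum_ip_i\,e^{-y/(4k_i)}\Big(1+\frac{\tau_i}{2Tk_i+7/6}\Big)\le\frac{2\sqrt T}{1+T}\le1-\frac{\eta^2}2.$$
As $k_i\ge5$, the factor multiplying $p_i$ is at least $1-y/(4k_i)+\tau_i/(Ck_i)$. Moreover,
$$C\Big(\frac y{4k_i}-\frac{\eta^2}2\Big)=\frac B2\,\zeta\Big(\frac1{k_i}-\zeta\Big),$$
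where
$$\zeta=\eta(1-\eta),\qquad B=\Big(\frac2{1-\eta^2}+\frac7{30(1-\eta)^2}\Big)e^{y/20}.$$
Here $B$ increases with $\eta$. If $\eta\le0.18$, then $B<2.48$ and $\zeta(1/k_i-\zeta)\le1/(4k_i^2)$. If $\eta>0.18$, then $B<2.64$ and $k_i\zeta\ge0.738$, so that $\zeta(1/k_i-\zeta)\le0.194/k_i^2$. In both cases the product is at most $0.31/k_i^2$. Consequently,
$$\sum_ip_i\Big(\frac{\tau_i}{k_i}-\frac{0.31}{k_i^2}\Big)\le0. \tag{12}$$
We call the $i$-th summand the *balance* of coordinate $i$.

*Heavy and Light Coordinates.* A coordinate is *heavy* if its type is at most $9k$, and *light* otherwise. Let $N$ be the number of heavy coordinates, $\ell$ their largest type, and $\ell'=\ell-2$. Since $T\le1$, we have $N\le\ell$. An *outlier* is a coordinate of type at most $\ell-4$.

For an outlier $i$, put $z=k_i/\ell'\in[1/9,1)$. Theorem 2(a), with $j$ of type $\ell$, gives
$$\tau_i\ge\frac{d_ik_i}{\ell}\ge\frac{(1-\sqrt z)\,z}{1+0.4z},\qquad\text{where}\quad d_i=1-\frac{b_{\ell'}}{b_{k_i}}\ge1-\sqrt z. \tag{13}$$
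The last fraction exceeds $0.07$ on $[1/9,0.7]$, and it exceeds $0.062+0.31z^2$ on $[1/9,0.4]$. Indeed, after clearing the denominator, each difference is concave and is positive at both endpoints.

For $z\ge0.7$, use $d_i\ge(1-z)/2\ge1/\ell'$ to get $\tau_i\ge k_i/(\ell\ell')\ge0.38/k_i$. Hence every outlier satisfies $\tau_i\ge0.35/k_i$ and has positive balance.

The other coordinates have total balance at least $-0.31/\ell'^2$. If $k/\ell'\le0.4$, a coordinate of type $k$ would have balance greater than $0.31/\ell'^2$, contrary to (12). So $\ell'<2.5k$, and every light type is at least $\max\{47,\,3.24\ell\}$.

For heavy $i$ and light $j$, (9) and (10) now give
$$\Big(\frac{a_j}{a_i}\Big)^2\frac{k_j}{k_i}\le\frac{k_j}{k_j-2.5}\cdot\frac{k_i}{k_i+0.5}\le\frac1{(1-2.5/k_j)(1+1.62/k_j)}<1.011^2.$$
In particular, $a_j/a_i<1.011/1.8<0.5778$. With $T_0=\sum_{j\text{ light}}1/k_j$, Theorem 2(b) yields
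$$\tau_i\ge\phi(k_iT_0)\quad\text{for every heavy }i. \tag{14}$$

*Mass of the Light Coordinates.* Suppose that $T_0\ge0.15$. Then (14) gives $\tau_i\ge0.0682$, so all heavy balances are positive, and one of them is at least $0.0062/k^2$. The light balances total at least $-0.31/(9k)^2$. This contradicts (12).

Thus $T_0<0.15$. By (11), the light $p_j$ sum to less than $0.192$, and the light balances total more than $-2.7\cdot10^{-5}$. We refine the bound on $T_0$ in three cases.

- *Case $\ell=5$.* If $T_0\ge0.078$, the heavy balances total at least $0.8(\phi(0.39)-0.062)/5>9\cdot10^{-5}$. Hence $T_0<0.078$.

- *Case $\ell=7$.* Let $n_7\ge1$ be the number of coordinates of type $7$. If $T_0\ge t$, with $t\in\{0.066,\,0.043\}$, the heavy balances total at least
$$\frac{n_7}{49}\Big(\phi(7t)-\frac{0.31}7\Big)-\frac{1-n_7/7}5\big(0.062-\phi(5t)\big).$$
This exceeds $3.7\cdot10^{-5}$ for $t=0.066$. It exceeds $10^{-4}$ for $t=0.043$ and $n_7\ge4$. If $N\ge6$, then $T\le1$ forces $n_7\ge4$. Hence $T_0<0.066$, and $T_0<0.043$ when $N\ge6$.

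- *Case $\ell\ge9$.* If $\phi(\ell'T_0)\ge0.32/\ell'$, every heavy coordinate has $\tau_i\ge0.32/k_i$. The heavy balances then total at least $0.008/\ell^2$, while the light ones total at least $-0.31\cdot0.192/(3.24\ell)^2>-0.006/\ell^2$. So $\phi(\ell'T_0)<0.32/\ell'$. It follows that $\ell'T_0$ is less than $0.178$ for $\ell=9$, less than $0.119$ for $\ell=11$, and less than $0.09$ for $\ell\ge13$.

*Number of Outliers.* Let $\ell\ge9$. Bound the balance of each non-outlier below by $-0.31p_i/\ell'^2$. Then (11)–(13) give
$$\sum_{\text{outliers}}O_i\le1,\qquad O_i=\frac1{k_i}\Big(\frac{\ell'^2d_i}{0.31\,\ell}-\frac{\ell'^2}{k_i^2}+1\Big).$$

- *Case $\ell=9$.* Type $5$ has $O_i>0.39$, so there are at most two outliers. There is at most one if $N\ge8$, because $T\le1$.

- *Case $\ell=11$.* Type $7$ has $O_i>0.33$ and type $5$ has $O_i>0.83$. So there are at most three outliers of type $7$, or a single one of type $5$.

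- *Case $\ell\ge13$.* Put $r_i=\sqrt{\ell'/k_i}<\sqrt{2.5}$. Then
$$O_i\ge r_i(r_i-1)\Big(2.729-\frac{(r_i+1)(r_i^2+1)}{r_ik_i}\Big).$$
Type $5$ would force $\ell'=11$ and $O_i>1.18$, so it does not occur. Therefore $\sum r_i(r_i-1)\le0.523$ and $r_i\le1.38$.

In each case, $\sum_{\text{outliers}}(\ell'-k_i)/(k_i-2)<1.5$. Multiplying the last inequality of (10) by $\ell-4$ gives $N>\ell-4-1.5-0.19$. Hence $N\ge\ell-5$ when $\ell\ge9$. The same inequality of (10) gives $N\ge3$ when $\ell=5$, and $N\ge4$ when $\ell=7$.

*Summary of the Constraints.* Normalize the weights by $\omega_q=w_q/w_\ell$, and let $\bar\omega$ be the average of $\omega_{k_i}$ over the heavy coordinates. Let $J$ be the odd element of $\{N,N+1\}$. Define
$$V=\sum_{\text{heavy}}(\omega_{k_i}-\bar\omega)^2,\qquad s=\sum_{\text{light}}\omega_{k_j}^2,\qquad h=\omega_J-\omega_{J+2}=\frac{\omega_{J+2}}{J+1},\qquad V_0=\frac{Nh^2}4.$$
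By (9), $s\le\frac\pi2m(\ell)^2T_0$. Centering at $(1+\omega_{\ell'})/2$ instead of $\bar\omega$ gives
$$V\le\frac N{4(\ell-1)^2}+\sum_{\text{outliers}}(\omega_{k_i}-1)(\omega_{k_i}-\omega_{\ell'}).$$
For $\ell\ge13$, use $\omega_{k_i}\le\frac{13}{12}r_i$ and $\omega_{k_i}-\omega_{\ell'}\le\frac{13}{12}(r_i-1)$. The last sum is then at most $0.523\cdot\frac{13}{12}\big(\frac{13}{12}-\frac1{1.38}\big)<0.2033$.

We obtain the bounds $V\le\bar V$, $s\le\bar s$ and $V_0\le\bar V_0$ of Table I. For even $N$, we also have $\omega_J\ge W$. The last two columns are used below.

**Table I. Bounds on a maximizer, and resulting margins**

| $\ell$ | $N$ | $\bar V$ | $\bar s$ | $\bar V_0$ | $W$ | $\mu_{\rm odd}>$ | $\mu_{\rm even}>$ |
|---|---|---|---|---|---|---|---|
| 5 | 3 to 5 | 0 | 0.44 | 0.047 | 1 | 0.079 | 0.032 |
| 7 | 4, 5 | 0.035 | 0.50 | 0.035 | 7/6 | 0.010 | 0.015 |
| 7 | 6, 7 | 0.049 | 0.33 | 0.035 | 1 | 0.085 | 0.032 |
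| 9 | 4 to 7 | 0.145 | 0.25 | 0.044 | 9/8 | 0.015 | 0.034 |
| 9 | 8, 9 | 0.094 | 0.25 | 0.044 | 1 | 0.062 | 0.046 |
| 11 | $\ge6$ | 0.181 | 0.16 | 0.034 | 1 | 0.026 | 0.014 |
| $\ge13$ | $\ge8$ | 0.226 | 0.111 | 0.027 | 1 | 0.009 | 0.028 |

With $\bar X=\sqrt2\,\bar V+\bar s$, and $N_e$ the smallest even $N$ of the row, the margins are
$$\mu_{\rm odd}=\bar X-1.62\bar X^2-(\sqrt2-1)\bar V-\bar V_0,$$
$$\mu_{\rm even}=W+\frac{0.9\,(\bar s+[\bar V-\bar V_0]_+)}W-2\sqrt{\bar s+\frac{N_e\bar V}{N_e-1}}-0.191\bar X^2.$$

*Cost of the Weights.* The points $\big(w_q,\ 1/q-\frac2\pi w_q^2\big)$, for odd $q\ge3$, form a convex polygon. Indeed, by (1) and (9),
$$2(b_{q-2}-b_q)=\frac{2b_q}{q-2}\ge\frac2\pi\cdot\frac{2w_q}{q-2}\ge\frac2\pi(w_{q-2}-w_{q+2}).$$
The quantity $1/q+1/J-2b_Jw_q$ vanishes at $q=J$ and $q=J+2$. By convexity, it is therefore at least $\frac2\pi(w_q-w_J)(w_q-w_{J+2})$. Summing over the heavy coordinates, and using $1/k_j\ge\frac2\pi w_{k_j}^2$ for the light ones,
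$$T\ge2b_J\sum_{\text{heavy}}w_{k_i}-\frac NJ+\frac2\pi w_\ell^2R,\qquad R=s+\sum_{\text{heavy}}(\omega_{k_i}-\omega_J)(\omega_{k_i}-\omega_{J+2}). \tag{15}$$
Each term of $R$ is nonnegative. Completing the square shows that $R\ge s+[V-V_0]_+$.

*Comparison with Majority.* Let $H=\sum_{\text{heavy}}x_i$. Given $H=\nu\ge0$, the heavy bits can be generated as follows. Set a uniformly random set of $\nu$ of them to $1$. Match the others uniformly at random, and give the two bits of each pair opposite random signs.

Given the set and the matching, $S/w_\ell$ is a constant, at least $\nu$, plus a Rademacher sum $Z$ of variance $U+s$. Here $U$ is the sum of the squared differences of the paired weights. It satisfies
$$U\le2V,\qquad\mathbb EU=\frac{N-\nu}{N-1}\,V.$$
For $\nu\ge1$, this gives $\mathbb EZ^4\le3\,\mathbb E(U+s)^2\le3X^2$, where $X=\sqrt2\,V+s$. By the symmetry of $Z$ and the inequality $[|z|-\nu]_+\le27z^4/(256\nu^3)$,
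$$\mathbb E\big[[-S]_+\,\big|\,H=\nu\big]\le\frac{81}{512}\,\frac{w_\ell X^2}{\nu^3}. \tag{16}$$
Finally, $\mathbb E[x_i\operatorname{sgn}H]=b_J$ for every heavy $i$, so that
$$M=b_J\sum_{\text{heavy}}w_{k_i}+\mathbb E\big[|S|\,1_{H=0}\big]+2\,\mathbb E[-S\operatorname{sgn}H]_+. \tag{17}$$

*Even Number of Heavy Coordinates.* Here $J\ge5$ and $\Pr\{H=\nu\}\le\Pr\{H=0\}=b_J$. Combine (15)–(17) with $2M-T\ge1$, and divide by $b_Jw_\ell$. Since $\frac2\pi Jw_J^2\ge0.9$ by (9), and $\frac{81}{64}\sum_{\nu\text{ even}}\nu^{-3}<0.191$, we get
$$\omega_J+\frac{0.9\,(s+[V-\bar V_0]_+)}{\omega_J}\le2\sqrt{s+\frac{NV}{N-1}}+0.191X^2.$$
On the ranges of Table I, the left side minus the right side increases with $\omega_J$ and $N$, and decreases with $V$ and $s$. It is therefore at least $\mu_{\rm even}>0$, a contradiction. So $N$ is odd.

*Odd Number of Heavy Coordinates.* Now $J=N$ and $\Pr\{H=\nu\}\le b_{N+2}$. The lower bounds on $N$ give $b_{N+2}\le0.77\,w_\ell$ and $\omega_{N+2}\le9/8$. As $\frac{81}{64}\sum_{\nu\text{ odd}}\nu^{-3}<1.332$, relations (15)–(17) and $2M-T\ge1$ imply
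$$R\le1.62X^2. \tag{18}$$

Suppose first that $R>0.2$. Then $X>0.351$, and $t-1.62t^2$ is decreasing for $t\ge0.351$. From $R\ge s+V-V_0$ and (18), we get $X-1.62X^2\le(\sqrt2-1)V+V_0$. Since $X\le\bar X$, this contradicts $\mu_{\rm odd}>0$.

Suppose next that $5.2V_0^2\le R\le0.2$. We have $X\le\sqrt2(R+V_0)$ and $V_0\le0.047$. The convex function $3.24(R+V_0)^2-R$ is negative at both ends of this interval, which contradicts (18).

Hence $R<5.2V_0^2$. Since $NV_0\le\omega_{N+2}^2/4$, this gives $R<0.42h^2$ and $R<0.012$. By (1), a heavy type outside $\{N,N+2\}$ would contribute at least $\frac47h^2$ to $R$. So every heavy type is $N$ or $N+2$, and $R=s$.

*End of Proof.* If only one heavy type occurs, the paired differences vanish. Otherwise $\ell=N+2$, each difference is at most $h=1/(N+1)$, and they total less than $1/2$. In both cases, the heavy part of $S/w_\ell$ is at least $\nu/2$ whenever $H=\nu\ge1$.

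We repeat the derivation of (18), with $Z$ equal to the light part alone and with $\nu/2$ in place of $\nu$. This gives $s\le8\cdot1.62\,s^2$. As $s<0.012$, it follows that $s=0$, so there are no light coordinates.

Thus $S$ never vanishes and has the sign of $H$. The averaged function $g$ is therefore the majority of $N$ bits. Since it takes only the values $\pm1$, and the original function is bounded by one, the averaging did not change $g$. ∎

## VI. Application Example and Discussion

Consider a balanced decision $g$ with values $\pm1$. Let $x'$ be the output of a binary symmetric channel with input $x$ and crossover probability $(1-\rho)/2$, where $\rho\in[0,1]$. Assume that no sensor has a coefficient larger than $t$. The Fourier expansion of $g$ and Proposition 3 give
$$\mathbb E[g(x)g(x')]\le\rho^2+\rho(1-\rho)\,\frac{t^2}{P(t)}.$$

Take $t=4/(3\pi)\approx0.4244$, which lies between the knots $b_5=3/8$ and $b_3=1/2$. The smooth inequality of [6] bounds the level-one weight by $4t^2\approx0.7205$. Theorem 1 lowers this bound to $t^2/P(t)\approx0.7128$, while the majority of five bits achieves $45/64\approx0.7031$.

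Theorem 1 cannot be improved within the class of convex additive inequalities. If a convex function vanishing at zero gives a valid inequality of this form, then it is at most $1/k$ at each $b_k$, and hence at most $P$. Ky and Dang also conjectured two stability estimates with explicit constants [6, Conjectures 2 and 3], each of which would imply Theorem 1. We do not prove these estimates, since our argument relies on the optimality conditions (10), which hold only at an exact maximizer.
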